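# Exact Distortion Tradeoffs for Gaussian Source Broadcast with Vector Sources and Mismatched Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of a Gaussian vector source over a Gaussian broadcast channel. For matched bandwidth, we determine the whole distortion region when the strong receiver wants a scalar and the weak receiver wants a vector. For any bandwidth ratio, any number of receivers and independent source components, we determine all distortions that are compatible with optimal performance at the weakest receiver. For a scalar source with bandwidth expansion and two receivers, we find both ends of the tradeoff exactly, and the whole tradeoff within a factor that tends to one with the signal-to-noise ratio. For a bivariate source with bandwidth expansion, we find an explicit part of the boundary exactly. The proofs combine a hybrid scheme with codeword-dependent rotations and two new converse arguments.

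## I. Introduction

Gaussian source broadcast is a standard example of a network in which separate source and channel coding loses performance. For a scalar source and one channel use per sample, uncoded transmission serves every receiver optimally [1]. Few exact results survive when either assumption is dropped.

For a bivariate source and matched bandwidth, Bross, Lapidoth and Tinguely [2] gave conditions under which uncoded transmission is optimal. Tian, Diggavi and Shamai [3] completed the region with a hybrid scheme, and named more sources, more users and mismatched bandwidth as further directions. Song, Chen and Tian [4] then allowed the strong receiver to want a vector, provided that the weak receiver wants a scalar.

Under bandwidth mismatch even the scalar problem is open. The best known schemes are hybrid [5]–[8]. The outer bounds of [7], [9] do not meet them, and under compression these bounds reduce to the point-to-point ones [10]. For a bivariate source with mismatch, a genie-aided bound [11] is known to be approached as one distortion tends to zero [12].

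This work extends the theorem of [3] in both source dimension and bandwidth. Theorem 1 gives the complete region when the *weak* receiver wants a vector, which contains [3] and complements [4]. Theorems 2–4 give exact results under mismatch. To our knowledge, they include the first exact nontrivial boundary points for a scalar source with mismatch, and the first nontrivial converse under compression. They also show that the schemes of [6], [8] are suboptimal. We do not obtain the entire region under mismatch at finite signal-to-noise ratio; Section V states what remains.

## II. Problem Definition

The source is an i.i.d. sequence of $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^\ell$, with $\Sigma\succ0$. A block $S^m$ is an $\ell\times m$ matrix. Receiver $k$ observes $Y_k=X+Z_k$, where $Z_k$ is white Gaussian noise of variance $N_k$ and $0<N_1<\dots<N_K$. Receivers with equal noise variance can be merged. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $|\cdot|$ for the determinant. Logarithms are natural.

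**Definition 1.** An $(m,n)$ code is a map $X^n=f(S^m)\in\mathbb R^n$ with $\mathbb E\|X^n\|^2\le nP$. Its error covariance at receiver $k$ is
$$\Theta_k=\tfrac1m\mathbb E\,(S^m-\hat S_k^m)(S^m-\hat S_k^m)^T,\qquad \hat S_k^m=\mathbb E[S^m|Y_k^n].$$
The distortion for the scalar $e^TS$ is $e^T\Theta_ke$.

**Definition 2.** Upper bounds on error covariances or distortions are achievable at bandwidth ratio $b$ if they hold up to $o(1)$ along a sequence of codes with $m\to\infty$ and $n/m\to b$.

Three routine modifications do not change what is achievable.

- Randomness may be shared by all terminals. The power and error covariances of a randomized code are a finite convex combination of those of deterministic codes, so time sharing removes the randomness.
- A vanishing excess of power may be allowed, since the encoder can stay silent on a vanishing fraction of blocks.
- In converses $f$ may be assumed bounded. Setting $f$ to zero where it is very large changes each $\Theta_k$ arbitrarily little.

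Throughout,
$$C_k=\tfrac12\log(1+P/N_k),\quad D_k^*=(1+P/N_k)^{-b},\quad r_k=N_K/N_k,\quad \kappa=1-N_1/N_2 .$$

## III. Main Results

**Theorem 1.** Let $b=1$, $K=2$, $e\neq0$ and $d>0$. Distortion $d$ for $e^TS$ at receiver 1 and error covariance $\mathbf D$ at receiver 2 are achievable if and only if some $\Theta\succ0$ with $\Theta\preceq\Sigma$ and $\Theta\preceq\mathbf D$ satisfies
$$\nu:=(P+N_2)\frac{|\Theta|}{|\Sigma|}\ge N_2,\qquad \nu\,\Theta^{-1}\succeq (N_2-N_1)\Sigma^{-1}+\frac{N_1}{d}ee^T. \tag{1}$$

*Remark.* The main theorem of [3] is the case $\ell=2$, $e=(1,0)^T$, with only $\Theta_{22}$ constrained. Together with [4], Theorem 1 settles the matched two-receiver problem whenever either receiver wants a scalar.

**Theorem 2.** Let $b>0$ and $K$ be arbitrary, and let $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_\ell^2)$. Let $0<\theta_i\le\sigma_i^2$ satisfy $\sum_i\frac12\log(\sigma_i^2/\theta_i)=bC_K$. Componentwise distortions $\theta_i$ at receiver $K$ and $D_{k,i}$ at the receivers $k<K$ are achievable if and only if there are $\beta_i\in[0,1]$ and $y_i\ge0$ with
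$$\sum_i\beta_i\le b,\qquad y_i\le\frac{\sigma_i^2}{\theta_i}-1,\qquad \sum_iy_i\le\frac{bP}{N_K}, \tag{2}$$
$$D_{k,i}\ge\theta_i\Big(1-\frac{(r_k-1)\beta_iy_i}{\beta_i+r_ky_i}\Big)\quad\text{for all }k<K\text{ and all }i, \tag{3}$$
where $0/0=0$.

The fraction in (3) increases in both $\beta_i$ and $y_i$. Hence, for a unit-variance scalar source with $D_K=D_K^*$, the least possible distortions are attained simultaneously and equal
$$D_k^\circ=\begin{cases}D_K^*\,\dfrac{1+bP/N_K}{1+bP/N_k},& b\ge1,\\[3mm] D_K^*\Big(1-b+b\,\dfrac{1+x}{1+r_kx}\Big),\quad x=\dfrac{1/D_K^*-1}{b},& b\le1.\end{cases} \tag{4}$$

*Remark.* For $K=2$, $b=2$, $P=N_2=1$ and $N_1=0.1$, (4) gives $1/28$. The schemes of [6], [8] give $1/22$, and the outer bound of [7] gives $1/31$. Under compression, (4) exhibits an error floor: a code that is optimal for one receiver cannot bring any other below $(1-b)D_K^*$.

This floor also shows that the scalar hypothesis in Theorem 1 matters. For $b=1$ and $\Sigma=I_2$, the two point-to-point optimal covariances satisfy (1) for every $e$, by concavity of the square root. Yet this is the scalar problem with $b=1/2$, so they are not jointly achievable when $N_1$ is small.

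**Theorem 3.** Consider a unit-variance scalar source with $K=2$ and $b>1$. For $p\in[0,P]$ put $P_a=bP-(b-1)p$ and
$$D_2=\frac{N_2(p+N_2)^{b-1}}{(P+N_2)^b},\qquad \Phi=\frac{N_1^b}{(P+N_2)^b}\Big(\frac{p+N_2}{p+N_1}\Big)^{b-1}.$$
The least $D_1$ achievable with this $D_2$ satisfies
$$\frac{\Phi}{1-\kappa D_2}\;\le\; D_1\;\le\;\Phi\,\frac{P_a+N_2}{P_a+N_1}. \tag{5}$$
The upper bound is exact at $p=0$ and at $p=P$. Moreover, $D_1^*$ is achievable if and only if $D_2\ge N_2/(P+N_2)$.

*Remark.* The parameter $p$ sweeps the whole nontrivial boundary, and the two sides of (5) differ by a factor of at most $(P+N_2)/(P+N_1)$. Consequently, as $P\to\infty$, the region of achievable ratios $\lambda_k=D_k/D_k^*$ converges to
$$\lambda_2\ge1,\qquad \lambda_1^{-1/(b-1)}+\kappa\,\lambda_2^{-1/(b-1)}\le1 .$$
Asymptotic optimality at the end $\lambda_2=1$ was shown in [7]. The last claim of the theorem shows that the systematic scheme of [5] is optimal at the other end for every $P$.

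**Theorem 4.** Let $(S_1,S_2)$ have unit variances and correlation $\rho\in(0,1)$. Let $K=2$, let receiver $k$ want $S_k$, and let $b\ge1$. Suppose that $p\in(0,P)$ and $t=(P+N_2)/(p+N_2)$ satisfy
$$\frac{\rho^2(p+N_1)^2}{(1-\rho^2)\,p\,(p+N_2)}\le t^b\,\frac{b(t-1)}{1+b(t-1)}. \tag{6}$$
Then the least $D_2$ achievable with $D_1=(1-\rho^2)(1+p/N_1)^{-b}$ is $t^{-b}$.

For $b>1$, the two ends of the boundary are
$$\big(1-\rho^2+\rho^2D_1^\circ,\;D_2^*\big)\qquad\text{and}\qquad\Big(D_1^*,\;1-\rho^2+\frac{\rho^2N_2}{P+N_2}\Big).$$

*Remark.* For $b=1$, (6) reads $\rho^2(p+N_1)^2\le(1-\rho^2)p(P-p)$, which is exactly the hybrid regime of [3]. For fixed $p$, it holds for all large $P$.

## IV. Proof of the Main Results

We first collect known tools, then describe one scheme that gives all the achievability claims. The converses follow. That of Theorem 2 occupies the last subsection.

### A. Preliminaries and Previous Results

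Fix a code, and regard $S=S^m$ and $X=X^n$ as vectors. Let
$$Y(\gamma)=\sqrt\gamma\,X+\text{noise},\qquad V(s)=\sqrt s\,S+\text{noise},$$
with independent standard Gaussian noises, coupled so that smaller parameters give degraded observations. Put $F(\gamma,s)=I(S;Y(\gamma),V(s))$. Let $M$ be the conditional covariance matrix of $(X,S)$ given $(Y(\gamma),V(s))$, with blocks $M_{XX},M_{XS},M_{SS}$.

**Lemma 1** ([13], [14]). The partial derivatives of $F$ satisfy
$$2F_\gamma=\mathbb E\operatorname{tr}M_{XX},\qquad 2F_s=\mathbb E\operatorname{tr}M_{SS},$$
$$-2F_{\gamma\gamma}=\mathbb E\|M_{XX}\|^2,\quad -2F_{\gamma s}=\mathbb E\|M_{XS}\|^2,\quad -2F_{ss}=\mathbb E\|M_{SS}\|^2 .$$

**Lemma 2** (Talagrand [15]). If the law of $\xi$ has divergence $\delta$ from $\mathcal N(\mu,\Gamma)$, then $\xi$ can be coupled with a standard Gaussian $\zeta$ so that $\mathbb E\|\Gamma^{-1/2}(\xi-\mu)-\zeta\|^2\le2\delta$.

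We apply Lemma 2 to conditional laws. The vector $\zeta$ is then independent of the conditioning variables.

The next bound uses the genie argument of [2], [4], [16].

**Lemma 3.** For $K=2$, any code, any $u\ne0$ and $d\ge e^T\Theta_1e$,
$$P+N_2\ge a_2^{m/n}\big(N_2-N_1+N_1a_1^{m/n}\big),$$
where
$$a_2=\frac{|\Sigma|\,u^T\Sigma^{-1}u}{|\Theta_2|\,u^T\Theta_2^{-1}u},\qquad a_1=\frac{(e^Tu)^2}{d\,u^T\Sigma^{-1}u}.$$

*Proof.* Take $\|u\|=1$, let the rows of $\Psi$ be an orthonormal basis of $u^\perp$, and put $V=\Psi S^m$. For $Q\succ0$ we have $|\Psi Q\Psi^T|=|Q|\,u^TQ^{-1}u$. The Gaussian rate-distortion bound therefore gives $I(V;Y_2^n)\ge\frac m2\log a_2$, so
$$e^{2h(Y_2^n|V)/n}\le2\pi e(P+N_2)\,a_2^{-m/n}.$$
Given $V$, each sample of $e^TS$ has variance $(e^Tu)^2/u^T\Sigma^{-1}u$. Hence $I(S^m;Y_1^n|V)\ge\frac m2\log a_1$, so
$$e^{2h(Y_1^n|V)/n}\ge2\pi eN_1a_1^{m/n}.$$
By the conditional entropy power inequality, the first entropy power exceeds the second by at least $2\pi e(N_2-N_1)$. ∎

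### B. A Rotated Hybrid Coding Scheme

A *template* consists of a random variable $U$, a random $\ell\times m$ matrix $T$ with $\mathbb ETT^T=m\Sigma$ and finite $h(T|U)$, and a function $G\in\mathbb R^n$ of $(U,T)$ with $\mathbb E\|G\|^2\le nP$. Here $U$ is the digital description, $T$ stands in for the source, and $G$ is sent directly.

Only averaged second moments are constrained. Some entries of $T$ may have larger variance than the source, and some entries of $G$ may have power above $P$. This freedom is the source of the gain over [6], [8].

**Proposition 1.** Suppose that a template satisfies
$$\tfrac m2\log|2\pi e\Sigma|-h(T|U)+I(T;G+Z_K^n|U)\le nC_K. \tag{7}$$
Then the error covariances of estimating $T$ from $(U,G+Z_k^n)$, $k=1,\dots,K$, are achievable at ratio $n/m$.

*Proof.* Fix $P'>P$, and add a constant vector to $G$ so that $\mathbb E\|G\|^2=nP'$. Concatenate $L$ independent copies of the template. With independent Haar orthogonal matrices $O_1,O_2$, put
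$$\tilde S=T^LO_1,\qquad \tilde X=O_2G^L,\qquad \tilde U=(U^L,O_1,O_2),$$
and let $\tilde Y_k$ be the channel outputs for the input $\tilde X$. A receiver that knows $\tilde U$ can undo both rotations.

*Rates.* The maximum entropy bound gives
$$I(\tilde U;\tilde S)\le L\big[\tfrac m2\log|2\pi e\Sigma|-h(T|U)\big].$$
The vector $\tilde Y_K$ is isotropic in dimension $q=Ln$. With $R=\|\tilde Y_K\|^2$,
$$h(\tilde Y_K)=h(R)+(\tfrac q2-1)\,\mathbb E\log R+\log\frac{\pi^{q/2}}{\Gamma(q/2)}.$$
The variable $R$ is the sum of $N_K\chi^2_{q-1}$ and an independent nonnegative variable. So $h(R)$ is bounded below, and the negative parts of $\log(R/q)$ are uniformly integrable. Also $R/q\to P'+N_K$ in probability. By Stirling's formula,
$$h(\tilde Y_K)\ge\tfrac q2\log2\pi e(P'+N_K)-o(L).$$
Moreover $h(\tilde Y_K|\tilde U)=\frac q2\log2\pi eN_K+L\,I(T;G+Z_K^n|U)$. By (7), for large $L$,
$$I(\tilde U;\tilde S)<I(\tilde U;\tilde Y_K)\le I(\tilde U;\tilde Y_k)\quad\text{for all }k .$$

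*Coding for the source $\tilde S$.* This step is hybrid coding [17] with a likelihood encoder [18]. Draw a shared i.i.d. codebook of $\tilde U$-sequences, at a rate strictly between $I(\tilde U;\tilde S)$ and $I(\tilde U;\tilde Y_K)$. In an ideal experiment, a uniformly chosen codeword generates the source, input and output sequences memorylessly. Every receiver then decodes the codeword with high probability, and the empirical power and error covariances converge to their means.

The soft covering lemma [19] says that, at any rate above $I(\tilde U;\tilde S)$, the ideal source sequence is within total variation $o(1)$ of an i.i.d. sequence independent of the codebook. The real encoder samples the codeword from its ideal posterior given the source, and forms $\tilde X$ symbol by symbol. The real and ideal experiments are thus within total variation $o(1)$. Replacing inputs and reconstructions of excessive energy by zero turns convergence in probability into convergence of the moments.

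*Coding for the true source.* The laws of $S^{Lm}$ and $\tilde S$ are invariant under right rotations. Each is therefore the square root of its $\ell\times\ell$ Gram matrix times an independent uniform orthonormal frame. The encoder keeps the frame of $S^{Lm}$ and resamples the Gram matrix, which produces $\tilde S$. Both square roots, divided by $\sqrt{Lm}$, tend to $\Sigma^{1/2}$ in mean square. Hence $\mathbb E\|S^{Lm}-\tilde S\|^2=o(L)$. Let $L\to\infty$ and then $P'\downarrow P$. ∎

When $T=S^m$, the first two terms of (7) equal $I(U;S^m)$.

### C. Matching the Inner and Outer Bounds

**Proof of Theorem 1.** Along an achieving sequence, $\Theta_2\preceq\Sigma$ and $|\Theta_2|\ge|\Sigma|(1+P/N_2)^{-n/m}$. A subsequential limit $\Theta$ is thus positive definite and has $\nu\ge N_2$. In the limit, Lemma 3 reads
$$\nu\,u^T\Theta^{-1}u\ge(N_2-N_1)u^T\Sigma^{-1}u+N_1(e^Tu)^2/d$$
for every $u$. This is (1).

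Conversely, assume (1). Put $J=\Theta^{-1}$, $J_0=\Sigma^{-1}$ and $H=\nu J-(N_2-N_1)J_0\succeq N_1J$. With $u=H^{-1}e$, the matrix inequality in (1) says that $N_1e^Tu\le d$. Define
$$\tilde J=J+\Big(\frac{\nu}{N_2}-1\Big)\frac{Juu^TJ}{u^TJu}.$$
Then $\tilde J\succeq J$, $|\tilde J|/|J_0|=1+P/N_2$ and $N_2\tilde Ju=\nu Ju$. Next put
$$Q=\tilde J-J_0\succeq0,\qquad a=\sqrt{N_2/u^TQu}\;Qu,\qquad J'=\tilde J-aa^T/N_2,$$
with $a=0$ if $Qu=0$. By the Cauchy–Schwarz inequality $J'\succeq J_0$. Also $J'u=J_0u$.

Use the template with $m=n=1$, $T=U+S'$ and $G=a^TS'$, where $S'\sim\mathcal N(0,J'^{-1})$ and $U\sim\mathcal N(0,\Sigma-J'^{-1})$ are independent. The power constraint holds because
$$1+\mathbb EG^2/N_2=|\tilde J|/|J'|\le1+P/N_2 .$$
Receiver 2 has error covariance $\tilde J^{-1}\preceq\Theta$, and (7) holds with equality. Finally,
$$(N_1J'+aa^T)u=N_1J_0u+N_2Qu=Hu=e .$$
So receiver 1 has distortion $e^T(J'+aa^T/N_1)^{-1}e=N_1e^Tu\le d$. ∎

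**Achievability in Theorem 2.** Take $m$ large and $n=\lceil bm\rceil$. In row $i$, select $\lfloor\beta_im\rfloor$ positions, and put $x_i=y_i/\beta_i$ if $\beta_i>0$. Let $T=U+S'$, where all entries of $U$ and $S'$ are independent centered Gaussians. In row $i$, the entries of $S'$ have variance $\theta_i(1+x_i)$ at the selected positions and $\theta_i$ elsewhere. The entries of $U$ raise the average variance of the row to $\sigma_i^2$, which (2) permits.

Send each selected entry of $S'$ on its own channel use, with power $x_iN_K$, and leave the other uses silent. By (2) there are enough channel uses and enough power. Every entry of row $i$ has posterior variance $\theta_i$ at receiver $K$, so the left side of (7) is $bmC_K$. A selected entry has posterior variance $\theta_i(1+x_i)/(1+r_kx_i)$ at receiver $k$. Averaging over the row and letting $m\to\infty$ gives (3). ∎

The next proposition is the converse behind Theorem 3. Costa's concavity of entropy power [20], in the multivariate form of [14], would give concavity of $e^{2F/(n+m)}$. The point here is that the exponent improves along lines on which one signal-to-noise ratio rises while the other falls.

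**Proposition 2.** For a unit-variance scalar source, $K=2$ and $b>1$, every achievable pair satisfies, for all $s\ge0$,
$$(P+N_2)(1+\kappa sD_2)^{1/b}\ge N_1D_1^{-1/b}+(N_2-N_1)(1+s)^{1/b}. \tag{8}$$

*Proof.* Take a code with $n\ge m$. Put $g(t)=F(t/N_1,(1-t)s)$ for $t\in[0,1]$, and
$$Q=M^{1/2}\operatorname{diag}(N_1^{-1}I_n,\,-sI_m)\,M^{1/2}.$$
By Lemma 1, $2g'=\mathbb E\operatorname{tr}Q$ and $-2g''=\mathbb E\|Q\|^2$. The symmetric matrix $Q$ has at most $n$ positive eigenvalues and at most $m\le n$ negative ones. Hence $(\operatorname{tr}Q)^2\le n\|Q\|^2$. By Jensen's inequality $2g'^2\le-ng''$, which means that $e^{2g/n}$ is concave.

Now $g(0)=\frac m2\log(1+s)$ and $g(1)\ge\frac m2\log(1/\Theta_1)$. At $t=1-\kappa$,
$$g(t)=I(S;Y_2^n)+I(S;V(\kappa s)|Y_2^n)\le nC_2+\tfrac m2\log(1+\kappa s\Theta_2).$$
Concavity at these three points gives (8) in the limit. ∎

The templates for Theorems 3 and 4 have $T=S^m$ and $n=\lceil bm\rceil$. The first $m$ channel uses are analog. The others carry, at power $p$, a channel code for receiver 1. Its message is a Wyner–Ziv description of that receiver's target, with $U$ and the analog outputs as side information. By the Gaussian Wyner–Ziv theorem [21], this multiplies the distortion at receiver 1 by $(1+p/N_1)^{-(b-1)}+o(1)$. It adds at most $\frac{n-m}2\log(1+p/N_2)$ to the left side of (7).

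**Proof of Theorem 3.** Write $S=U+S'$ with independent Gaussian terms, where $S'$ has variance
$$v=(P_a+N_2)(p+N_2)^{b-1}/(P+N_2)^b .$$
Since $P_a+(b-1)p=bP$, concavity of the logarithm gives $v\le1$. Send $S'$ at power $P_a$. Condition (7) holds because
$$v^{-1}(1+P_a/N_2)(1+p/N_2)^{b-1}=(1+P/N_2)^b .$$
Receiver 2 has distortion $v/(1+P_a/N_2)=D_2$. Receiver 1 has distortion $v(1+P_a/N_1)^{-1}(1+p/N_1)^{-(b-1)}$, which is the upper bound in (5).

For the lower bound, put $c=1-\kappa D_2$ and choose $s$ by $1+s=cN_2/(D_2(p+N_1))$. Then $s\ge0$, because $D_2(p+N_2)\le N_2$. Moreover
$$1+\kappa sD_2=c\,\frac{p+N_2}{p+N_1},\qquad 1+s=c\,\frac{p+N_2}{p+N_1}\Big(\frac{P+N_2}{p+N_2}\Big)^b .$$
Substitution in (8) gives
$$N_1D_1^{-1/b}\le(P+N_2)\,c^{1/b}\Big(\frac{p+N_1}{p+N_2}\Big)^{1-1/b},$$
that is, $D_1\ge\Phi/c$.

At $p=0$ the upper bound equals $D_1^\circ$, so it is exact by Theorem 2. At $p=P$ we have $D_2=N_2/(P+N_2)$, and both bounds equal $D_1^*$. Finally, if $D_1=D_1^*$, then (8) is an equality at $s=0$. Comparing derivatives there gives $D_2\ge N_2/(P+N_2)$. ∎

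**Proof of Theorem 4.** Lemma 3 with $u=e=(1,0)^T$ gives $D_2\ge t^{-b}$.

For achievability, write $S_1=\rho S_2+W$ and $S_2=U+S'$, with $U,S',W$ independent Gaussians and $\operatorname{Var}S'=v$. Send $\alpha W+\beta S'$ on the analog uses, where
$$\alpha=\sqrt{\frac p{1-\rho^2}},\qquad \beta=\frac{\rho(p+N_1)}{\alpha(1-\rho^2)},\qquad z=\frac{\beta^2}{p+N_2},\qquad \frac1v=t^b-z .$$
The left side of (6) is $z$. So (6) gives
$$\frac1v\ge\frac{t^b}{1+b(t-1)}\ge1\qquad\text{and}\qquad zv\le b(t-1).$$
The second inequality is $\beta^2v+bp\le bP$, the power constraint.

Receiver 2 has posterior precision $1/v+z=t^b$ for $S_2$. Condition (7) holds because
$$v^{-1}\big(1+(p+\beta^2v)/N_2\big)(1+p/N_2)^{b-1}=t^b(1+p/N_2)^b=(1+P/N_2)^b .$$
Given $U$ and the analog output at receiver 1, the precision matrix of $(S_1,S_2)$ has off-diagonal entry
$$-\frac{\rho}{1-\rho^2}+\frac{\alpha(\beta-\alpha\rho)}{N_1}=0 .$$
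Its first diagonal entry is $(1+p/N_1)/(1-\rho^2)$. After the Wyner–Ziv layer, the distortion is the stated $D_1$.

Both end points are achieved by sending one component with the scalar scheme. If $D_2=D_2^*$, apply Theorem 2 to $(S_2,W)$. It forces $y=0$ for $W$, so receiver 1's estimate of $W$ is asymptotically zero. Its distortion for $S_2$ is at least $D_1^\circ$, which gives the first point. If $D_1=D_1^*$, the point-to-point bound forces both receivers' estimates of $S_2-\rho S_1$ to vanish. Regarding this variable as encoder randomness, Theorem 3 gives the second point. ∎

### D. The Rigidity Property

We now prove the converse of Theorem 2. The proof first shows that, given the weakest output, the encoder is asymptotically linear. It then bounds the spectrum of the linear map by resampling from the posterior. The use of a weak side observation to control posterior fluctuations is borrowed from high-dimensional inference; see, e.g., [22].

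Scale so that $N_K=1$ and all $\theta_i=1$. Use the notation of Section IV-A, and let $\Pi_i$ project $\mathbb R^{\ell m}$ onto component $i$. For random vectors or matrices, $\xi\approx\xi'$ means $\mathbb E\|\xi-\xi'\|^2=o(m)$. A matrix is called *bounded* if its operator norm has a deterministic bound independent of $m$.

Fix $\epsilon\in(0,\frac12]$. Constants $c$ may depend on $\epsilon$ and on the parameters of the problem. Put
$$\tau=\frac1{1+2\epsilon},\quad Y=Y(1),\quad V=V(2\epsilon),\quad \hat X=\mathbb E[X|Y,V],\quad \xi=\frac{S-\mathbb E[S|Y,V]}{\sqrt\tau}.$$

The average divergence of the posterior of $S$ from the Gaussian with the same mean and covariance $I/(1+s)$ is
$$\Delta(\gamma,s)=\tfrac{1+s}2\,\mathbb E\operatorname{tr}M_{SS}+\tfrac{\ell m}2\log\tfrac{2\pi}{1+s}-h(S)+F(\gamma,s)\ \ge0 .$$
With $\mathcal E=(1+s)M_{SS}-I$, Lemma 1 gives
$$2\,\partial_s\Delta=-\frac{\mathbb E\|\mathcal E\|^2}{1+s},\qquad 2\,\partial_\gamma\Delta=\mathbb E\operatorname{tr}M_{XX}-(1+s)\mathbb E\|M_{XS}\|^2. \tag{9}$$
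We have $F(1,0)\le nC_K$ and $h(S)=\frac{\ell m}2\log2\pi e+bmC_K$. The distortions at receiver $K$ therefore imply $\Delta(1,0)\le\delta m$ for some positive $\delta=\delta_m\to0$. By (9), $\Delta(1,s)\le\delta m$ for all $s$. In particular, by Lemma 2, $\mathbb E\|\xi-\zeta\|^2\le2\delta m$ for a standard Gaussian $\zeta$ independent of $(Y,V)$.

**Lemma 4.** For $2\le\Lambda\le1/\delta$ there is a matrix $A_\Lambda=A_\Lambda(Y,V)$ with $\|A_\Lambda\|_{\rm op}^2\le\Lambda$ and
$$\mathbb E\|X-\hat X-A_\Lambda\xi\|^2\le cm/\sqrt{\log\Lambda}.$$

*Proof.* Let $\omega$ be the infimum of the left side over such matrices.

*An estimate on $\Delta$.* Put $\gamma=1-t$. Since $F(\gamma,s)\le F(1,s)$,
$$\Delta(\gamma,s)\le\delta m+(1+s)\,[F_s(\gamma,s)-F_s(1,s)].$$
The bracket is nonnegative. Its integral over $s\in[0,\epsilon]$ is at most $F(1,0)-F(\gamma,0)\le tnP/2$. As $\Delta$ decreases in $s$, we obtain from this and (9), for $\delta\le t\le1$,
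$$\Delta(1-t,s)\le ctm\quad(s\ge\epsilon),\qquad \int_\epsilon^{2\epsilon}\mathbb E\|\mathcal E\|^2\,ds\le ctm. \tag{10}$$

*A linear predictor.* Fix $\gamma\le1$ and $s\le2\epsilon$. Write $M_{XS}=M_{XX}^{1/2}\Omega M_{SS}^{1/2}$ with $\|\Omega\|_{\rm op}\le1$. Let $\Pi$ project onto the eigenspaces of $M_{XX}$ with eigenvalues at most $\Lambda$. Put
$$Q=(I+\mathcal E)^{1/2},\quad L=\Omega^TM_{XX}\Omega,\quad L_\Pi=\Omega^T\Pi M_{XX}\Omega,\quad \tilde A=\sqrt{1+s}\;\Pi M_{XX}^{1/2}\Omega .$$
The conditional variance of $X-\tilde AS$ equals
$$\operatorname{tr}M_{XX}-\operatorname{tr}L_\Pi+\operatorname{tr}L_\Pi(Q-I)^2 .$$
Using $(\sqrt x-1)^2\le|x-1|$ and the Cauchy–Schwarz inequality, we have
$$\operatorname{tr}L_\Pi(Q-I)^2\le\|M_{XX}\|\|\mathcal E\|,\qquad \operatorname{tr}L_\Pi\ge\operatorname{tr}L-\|M_{XX}\|^2/\Lambda,$$
$$(1+s)\|M_{XS}\|^2=\operatorname{tr}LQ^2\le\operatorname{tr}L+\|M_{XX}\|\|\mathcal E\| .$$
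Conditioning further on $(Y,V)$ can only lower the expected variance. Replacing $\tilde A$ by $\mathbb E[\tilde A|Y,V]$ then lowers it again, by convexity. Since $\|\sqrt\tau\tilde A\|_{\rm op}^2\le\Lambda$, (9) yields
$$\omega\le2\,\partial_\gamma\Delta+2\,\mathbb E\|M_{XX}\|\|\mathcal E\|+\mathbb E\|M_{XX}\|^2/\Lambda. \tag{11}$$

*Averaging.* Integrate (11), with $\gamma=1-t$, against $ds\,dt/t$ over $s\in[\epsilon,2\epsilon]$ and $t\in[1/\Lambda,1]$. The left side becomes $\epsilon\omega\log\Lambda$. Integration by parts, $\Delta\ge0$ and (10) give
$$\int_{1/\Lambda}^1\partial_\gamma\Delta(1-t,s)\,\frac{dt}t\le\Lambda\,\Delta(1-1/\Lambda,s)\le cm .$$
By Lemma 1, $\int_0^1\mathbb E\|M_{XX}\|^2d\gamma\le nP$. Hence the third term contributes at most $cm$. By the Cauchy–Schwarz inequality and (10), the second contributes at most
$$2\sqrt{\epsilon nP}\,\Big(\int_{1/\Lambda}^1ctm\,\frac{dt}{t^2}\Big)^{1/2}\le cm\sqrt{\log\Lambda}.$$
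Dividing by $\epsilon\log\Lambda$ proves the lemma. ∎

Let $A$ be the matrix of Lemma 4 for $\Lambda=\delta^{-1/2}$, and put $B=A^TA$. Since $\mathbb E\|A(\xi-\zeta)\|^2\le2\sqrt\delta\,m$,
$$X-\hat X\approx A\xi\approx A\zeta,\qquad \mathbb E\operatorname{tr}B=O(m). \tag{12}$$
For fixed $\Lambda$ we have $\mathbb E\|A-A_\Lambda\|^2=\mathbb E\|(A-A_\Lambda)\zeta\|^2$. Lemma 4 and (12) therefore give
$$\lim_{\Lambda\to\infty}\limsup_{m\to\infty}\tfrac1m\mathbb E\|A-A_\Lambda\|^2=0. \tag{13}$$
In particular, if $Q$ is bounded and $Q\approx0$, then $QA\approx0$ and $AQ\approx0$ whenever these products are defined.

Now add an observation $Y'=\sqrt\alpha X+Z'$ with fresh standard noise, and put $\Gamma=(I+\alpha B)^{-1}$. Given $(Y,V)$, compare the law of $(\xi,Y')$ with the model in which $\xi$ is standard Gaussian and $X=\hat X+A\xi$. The average divergence is at most
$$\delta m+\tfrac\alpha2\,\mathbb E\|X-\hat X-A\xi\|^2=o(m).$$
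By the chain rule, the same bound holds for the two posteriors of $\xi$. Lemma 2 gives
$$\xi=\sqrt\alpha\,\Gamma A^T(Y'-\sqrt\alpha\hat X)+\Gamma^{1/2}\bar\zeta+\eta,\qquad \eta\approx0, \tag{14}$$
with $\bar\zeta$ standard Gaussian and independent of $\mathcal G=\sigma(Y,Y',V)$.

In the next two lemmas $\alpha=1$. Thus $Y'$ is a second copy of the channel output, and primes mark quantities computed from $(Y',V)$.

**Lemma 5.** $A\approx A'$.

*Proof.* Given $\mathcal G$, the vectors $\xi$ and $\xi'$ differ by a constant. By Lemma 4 for both copies, the expected conditional variance of $(A_\Lambda-A'_\Lambda)\xi$ is at most $cm/\sqrt{\log\Lambda}$. By (14), for fixed $\Lambda$ it equals $\mathbb E\|(A_\Lambda-A'_\Lambda)\Gamma^{1/2}\|^2+o(m)$. With (13), this shows that $(A-A')\Gamma^{1/2}\approx0$.

Let $\Pi$ project onto the eigenspaces of $B$ with eigenvalues above a fixed $t$. Then $(A-A')(I-\Pi)\approx0$. Also $\mathbb E\operatorname{rank}\Pi\le cm/t$ and
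$$\|(A-A')\Pi\|\le\|A-A_\Lambda\|+\|A'-A'_\Lambda\|+2\sqrt{\Lambda\operatorname{rank}\Pi}.$$
Let $m$, $t$ and $\Lambda$ tend to infinity, in this order. ∎

On square-integrable vector functions of $(S,V)$, with $\langle\psi,\psi'\rangle=\mathbb E\psi^T\psi'$, define
$$\mathcal T\psi=\mathbb E\big[\,\mathbb E[\psi|Y,V]\;\big|\;S,V\big].$$
This is a self-adjoint, positive semidefinite contraction. For a matrix $R=R(Y,V)$, put $\Xi_R=\mathbb E[R\xi|S,V]$.

**Lemma 6.** Let $\varphi$ be a compactly supported $C^1$ function on $[0,\infty)$, and let $R$ be $\varphi(B)$ or $A\varphi(B)$. Then $\mathcal T\Xi_R\approx\Xi_{RB}$.

*Proof.* The matrices $R$, $H=RA^T$ and $RB$ are bounded. The matrix $H$ is a block of $h\Big(\begin{smallmatrix}0&A^T\\A&0\end{smallmatrix}\Big)$, where $h(x)$ is $x\varphi(x^2)$ or $x^2\varphi(x^2)$. A Lipschitz function of symmetric matrices is Lipschitz in Frobenius norm. So Lemma 5 gives $H\approx H'$, and (13) gives
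$$HA'\approx H'A'=R'B'. \tag{15}$$

By (12) and (14),
$$R\xi-HZ'\approx R\big[(I+B)\xi-A^T(Y'-\hat X)\big]=R(I+B)(\Gamma^{1/2}\bar\zeta+\eta).$$
Hence
$$\mathbb E[R\xi|\mathcal G]\approx\mathbb E[HZ'|\mathcal G]. \tag{16}$$

Take $\psi$ with $\langle\psi,\psi\rangle\le m$, and put $\chi(y)=\mathbb E[\psi|Y=y,V]$. The Jacobian of $\chi$ is $\operatorname{Cov}(\psi,X|Y=y,V)$. Let $S^*$ be drawn from the posterior given $(Y',V)$, conditionally independently of $Y$. Let $X^*,\xi^*,\zeta^*$ be the associated vectors, so that $\zeta^*$ is independent of $\mathcal G$. The noise $Z'$ is independent of $(S,V,Y)$. By (16) and Gaussian integration by parts in $Z'$,
$$\begin{aligned}\langle\psi,\mathcal T\Xi_R\rangle&=\mathbb E\,\chi(Y')^TR\xi\\&=\mathbb E\,\chi(Y')^THZ'+o(m)\\&=\mathbb E\operatorname{tr}\big[H^T\operatorname{Cov}(\psi,X|Y',V)\big]+o(m)\\&=\mathbb E\,\psi(S^*,V)^TH(X^*-\hat X')+o(m).\end{aligned}$$
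By (12) and (15),
$$H(X^*-\hat X')\approx HA'\zeta^*\approx R'B'\zeta^*\approx R'B'\xi^* .$$
So $\langle\psi,\mathcal T\Xi_R\rangle=\langle\psi,\Xi_{RB}\rangle+o(m)$. The error is uniform in $\psi$, which proves the lemma. ∎

**Completion of the converse.** The functionals $\varphi\mapsto\frac1m\mathbb E\operatorname{tr}\Pi_i\varphi(B)$ are probability measures on $[0,\infty)$, and they are tight by (12). Pass to a subsequence on which they converge weakly to measures $\mu_i$.

We have $\langle\Pi_iS,\Xi_{\varphi(B)}\rangle=\sqrt\tau\,\mathbb E\,\xi^T\Pi_i\varphi(B)\xi$ and $\xi\approx\zeta$. Iterating Lemma 6, and using (12) for the second limit, we obtain for each $j\ge0$
$$\frac1m\langle\Pi_iS,\mathcal T^j\Xi_{\varphi(B)}\rangle\to\sqrt\tau\int\lambda^j\varphi\,d\mu_i,\qquad \frac1m\langle X,\mathcal T^j\Xi_{A\varphi(B)}\rangle\to\sum_i\int\lambda^{j+1}\varphi\,d\mu_i. \tag{17}$$
Since $\mathcal T$ is a contraction, the first limit is bounded uniformly in $j$. Taking $\varphi\ge0$ supported in $(1,\infty)$ shows that $\mu_i$ is supported on $[0,1]$.

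Now choose $\varphi=1$ on $[0,1]$. Then $\varphi(B)\approx I$, and (13) gives $A\varphi(B)\approx A$. Consequently
$$\sqrt\tau\,\Xi_{\varphi(B)}\approx(1-\mathcal T)S,\qquad \Xi_{A\varphi(B)}\approx(1-\mathcal T)X .$$
Sum (17) over $j<J$. The sums telescope, and $\langle\psi,(1-\mathcal T^J)\psi\rangle\le\langle\psi,\psi\rangle$. Letting $J\to\infty$, and putting $y_i=\int\frac\lambda{1-\lambda}\,d\mu_i$, we get
$$\tau(1+y_i)\le\sigma_i^2,\qquad \sum_iy_i\le bP .$$
In particular $\mu_i$ has no mass at $1$. Put $\beta_i=\mu_i((0,1))$. Since $\operatorname{rank}B\le n$, weak convergence gives $\sum_i\beta_i\le b$.

Finally, receiver $k$ can do no better than an observer of $(Y,V,Y')$ with $\alpha=r_k-1$. By (14),
$$D_{k,i}\ge\tau\int\frac{d\mu_i}{1+(r_k-1)\lambda}=\tau\Big(1-\int\frac{(r_k-1)x}{1+r_kx}\,d\mu_i\Big),\qquad x=\frac\lambda{1-\lambda}.$$
The last integrand is concave in $x$ and vanishes at $0$. Jensen's inequality on $\{\lambda>0\}$ bounds the integral by $(r_k-1)\beta_iy_i/(\beta_i+r_ky_i)$.

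Let $\epsilon\to0$, so that $\tau\to1$, and take a limit point of the pairs $(\beta_i,y_i)$. This gives (2) and (3), and completes the proof of Theorem 2. ∎

## V. Concluding Remarks

The bivariate characterization of [3] extends completely to a vector-valued weak receiver. Under bandwidth mismatch, we determined the face of the region on which the weakest receiver is optimal. For a scalar source with expansion, we also determined the opposite end of the two-receiver tradeoff and the entire high-SNR limit.

The exact region under mismatch remains open. For expansion, what is left of the scalar two-receiver problem is the gap in (5) for $0<p<P$, and we do not claim that either side is tight there. For compression, our exact results cover only the face of Theorem 2. The full region for three distinct noise levels is also open.
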